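\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\lb}{\mathrm{LBMO}}
\newcommand{\av}{\mathrm{Avg}}

\title[Inviscid limit with LBMO vorticity]{A short proof of the 2D inviscid limit with vorticity in $\lb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot, Elgindi and Keraani proved that planar Navier--Stokes flows of finite energy with initial vorticity in $L^p\cap\lb$ converge to the Euler flow at the rate $(Ct\varepsilon)^{\frac12\exp(1-e^{Ct})}$. Their proof rests on an earlier theorem on the propagation of $\lb$ regularity and on sharp $L^q$ bounds for the velocity gradient. We prove the same result with neither ingredient. The first is replaced by one averaging of a transported test function, and the second by one integration by parts. The Euler solution is constructed along the way.
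\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

This note concerns the vanishing viscosity limit in the plane for a class of unbounded vorticities. The class is the space $\lb$ of Bernicot and Keraani \cite{BK}, which lies strictly between $L^\infty$ and $\BMO$. Roughly, a function of $\BMO$ belongs to it when its averages on small balls change by a bounded amount each time the radius is squared (see Section \ref{sec:prelim}).

For a viscosity $\varepsilon>0$, the Navier--Stokes system on $\R^2$ is
\begin{equation*}
(NS_\varepsilon)\qquad
\begin{cases}
\partial_tu^\varepsilon+u^\varepsilon\cdot\nabla u^\varepsilon-\varepsilon\Delta u^\varepsilon+\nabla P^\varepsilon=0,\\
\nabla\cdot u^\varepsilon=0,\\
u^\varepsilon_{\mid t=0}=u_0.
\end{cases}
\end{equation*}
The case $\varepsilon=0$ is the Euler system $(E)$, whose solution is denoted by $u$. Its vorticity $\omega=\partial_1u_2-\partial_2u_1$ obeys a transport equation coupled with the Biot--Savart law:
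\begin{equation}\label{eq:vort}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}

For bounded vorticity, uniqueness for $(E)$ is due to Yudovich \cite{Y}, and a rate for the inviscid limit to Chemin \cite{Ch}. Cozzi and Kelliher \cite{CK} treated unbounded vorticities in borderline spaces of Besov type; see Radke \cite{R} for uniformly local Yudovich spaces and for further references. The results of Mucha and Rusin \cite{MR} and of De Rosa, Inversi and Stefani \cite{DIS} give the inviscid limit when the gradient of the Euler velocity is assumed to stay in $\BMO$ or in an exponential class. For $\lb$ data, the main difficulty is to prove a bound of this kind at positive times. This was done in \cite{BK} and extended to related spaces in \cite{BH}. Chen, Miao and Zheng \cite{CMZ} have a short argument for transport in spaces of $\BMO$ type, but their estimates lose a logarithm when the velocity is not Lipschitz.

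Our purpose is to give a short, self-contained proof of the main theorem of Bernicot, Elgindi and Keraani \cite[Theorem 1.1]{BEK}.

\begin{theorem}\label{thm:main}
Let $p\in[1,2)$, and let $u_0\in L^2(\R^2)$ be divergence free with vorticity $\omega_0\in L^p\cap\lb$. Then $(E)$ has a unique solution $u\in L^\infty_{\rm loc}([0,\infty),H^1)$. There is a constant $C=C(u_0)$ and, for each $T>0$, a number $\varepsilon_0=\varepsilon_0(u_0,T)>0$ such that the solution $u^\varepsilon$ of $(NS_\varepsilon)$ satisfies
$$
\|u^\varepsilon(t)-u(t)\|_{L^2}\le(Ct\varepsilon)^{\frac12\exp(1-e^{Ct})},\qquad 0\le t\le T,\quad 0<\varepsilon\le\varepsilon_0.
$$
\end{theorem}

\begin{remark}
The Euler solution considered in \cite{BEK} belongs to $L^\infty_{\rm loc}([0,\infty),H^1)$, so it is the one above. As in that paper, $C$ and $\varepsilon_0$ depend on the data only through $p$ and $\|\omega_0\|_{L^p\cap\lb}$. The further results of \cite{BEK}, on more regular data, are not discussed here.
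\end{remark}

\begin{remark}
We use the $\BMO$ part of the $\lb$ norm only to know that $\omega_0\in L^2$. The theorem is therefore proved for every $\omega_0\in L^p\cap L^2$ for which the seminorm $[\omega_0]$ of Definition \ref{def:lbmo} is finite.
\end{remark}

Let us compare the two proofs. The one in \cite{BEK} starts from the bound $\|\omega(t)\|_{\BMO}\le C_0e^{C_0t}$, quoted from \cite{BK}. That bound comes from a composition theorem, proved by taking a Whitney covering of the image of a ball, estimating the area covered at each scale, and summing in several regimes. The proof continues with the boundedness of the Riesz transforms on $\BMO$, an interpolation inequality with constant linear in the exponent (which takes a second Whitney covering), a uniform $L^\infty$ bound on the velocities, and a continuation argument.

Here the vorticity is never estimated in $\BMO$. We only test it against a bump function of mean zero. We transport the bump back to time zero and average it at a single scale. The averaged part is controlled by the definition of $\lb$, and the remainder by the Cauchy--Schwarz inequality (Proposition \ref{prop:test}). As a result $u$ splits into a Lipschitz part and a uniformly small part, and the small part is integrated by parts in the energy estimate.

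Several ideas are borrowed. Measuring the distortion of the flow on a doubly logarithmic scale, discarding the very fine scales, and closing with a linear Gronwall inequality all come from \cite{BK}. Moving a measure-preserving map onto the test function goes back at least to Vishik \cite{V}. The energy method is that of \cite{Y,Ch}, and frequency truncation was used for the inviscid limit in \cite{CK}. What we add is the averaging argument of Proposition \ref{prop:test}, and the observation that this weak bound is enough for the full theorem.

Section \ref{sec:prelim} contains the definitions and the estimate on smooth Euler flows. Theorem \ref{thm:main} is deduced in Section \ref{sec:limit}.

\section{Definitions and preliminary estimates}\label{sec:prelim}

We take the following classical facts for granted (see \cite{MB,T}). A divergence-free field in $L^2(\R^2)$ satisfies $\|\nabla u\|_{L^2}=\|\omega\|_{L^2}$. For divergence-free $u_0\in H^1$ and $\varepsilon>0$, the unique Leray solution of $(NS_\varepsilon)$ belongs to $L^\infty([0,\infty),H^1)$ and satisfies $\|\nabla u^\varepsilon(t)\|_{L^2}\le\|\omega_0\|_{L^2}$. If $u_0$ lies in every $H^m$, then $(E)$ has a global solution, continuous in time with values in every $H^m$. We call it a \emph{smooth solution}.

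For $r>0$ we write
$$
\varphi_r(x):=r^{-2}\varphi(x/r),\qquad m_rf(x):=\av_{B(x,r)}f,
$$
where $\varphi$ is a kernel and $\av_B$ is the mean over $B$. We also set
$$
\ell(r):=\max\Big(1,\ln\frac1r\Big),\qquad \lambda(r):=\ln\ell(r).
$$
The function $\lambda$ vanishes on $[1/e,\infty)$ and has derivative $-1/(r\ell(r))$ on $(0,1/e)$. So if $z>0$ is absolutely continuous on $[0,t]$ and $a\ge0$ is integrable, the chain rule gives
\begin{equation}\label{eq:ode}
z'\le a\,z\,\ell(z)\ \text{ a.e.}\quad\Longrightarrow\quad\lambda(z(t))\ge\lambda(z(0))-\int_0^ta(\tau)\,d\tau.
\end{equation}

\subsection{The space $\lb$}

\begin{definition}[\cite{BK}]\label{def:lbmo}
For $f\in L^1_{\rm loc}(\R^2)$, set $\|f\|_{\lb}:=\|f\|_{\BMO}+[f]$, with
$$
[f]:=\sup_{B_1,B_2}\frac{|\av_{B_2}f-\av_{B_1}f|}{1+\ln\big(\frac{1-\ln r_2}{1-\ln r_1}\big)}.
$$
Here $B_1,B_2$ are balls of radii $r_1,r_2$ such that $r_1\le1$ and $2B_2\subset B_1$.
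\end{definition}

Since $\ell(r)\le1-\ln r\le2\ell(r)$ on $(0,1]$, such balls satisfy
\begin{equation}\label{eq:balls}
|\av_{B_2}f-\av_{B_1}f|\le\big(2+\lambda(r_2)-\lambda(r_1)\big)[f].
\end{equation}
We work in the space $X$ defined by the norm
$$
\|f\|_X:=\|f\|_{L^2}+[f].
$$

\begin{remark}\label{rem:X}
Two standard properties will be needed.
\begin{itemize}
\item[a)] The norm of $X$ is translation invariant, so convolution with a probability density does not increase it.
\item[b)] For $p\in[1,2)$ one has $L^p\cap\BMO\subset L^2$, and hence $L^p\cap\lb\subset X$. Indeed, the maximal dyadic squares $Q$ with $\av_Q|f|^p>1$ have total area at most $\|f\|_{L^p}^p$, and $|f|^2\le|f|^p$ a.e.\ outside them. On each of them $|\av_Qf|\le4$, so $\av_Q|f|^2\le16+c\|f\|_{\BMO}^2$ by the equivalence of the $L^1$ and $L^2$ forms of the $\BMO$ norm \cite{G}.
\end{itemize}
\end{remark}

The definition will be used in the following form.

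\begin{lemma}\label{lem:avg}
Let $0<s\le\frac12$ and $d\ge0$. If $x\ne y$ and $\lambda(|x-y|)\ge\lambda(s)-d$, then
$$
|m_sf(x)-m_sf(y)|\le2(3+d)\|f\|_X.
$$
\end{lemma}

\begin{proof}
Put $R=3\max(s,|x-y|)$. For all $r>0$ we have $\ell(r)\le\ell(3r)+\ln3\le e\,\ell(3r)$, so $\lambda(s)-\lambda(R)\le d+1$.

If $R\le1$, note that $B(x,R)$ contains $B(x,2s)$ and $B(y,2s)$. By \eqref{eq:balls}, both averages are within $(3+d)[f]$ of $m_Rf(x)$. If $R>1$, then $\lambda(s)\le d+1$, and \eqref{eq:balls} gives $|m_sf|\le|m_1f|+(3+d)[f]\le(3+d)\|f\|_X$ everywhere.
\end{proof}

\subsection{Composition with a measure-preserving map}

The next estimate is the key step.

\begin{proposition}\label{prop:test}
Let $\psi$ be a measure-preserving homeomorphism of $\R^2$ such that
\begin{equation}\label{eq:dist}
\big|\lambda(|\psi(x)-\psi(y)|)-\lambda(|x-y|)\big|\le V\qquad\text{for all }x\ne y.
\end{equation}
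Let $\varphi\in C_c^\infty(B(0,\frac12))$ have mean zero. Then, with $c_\varphi$ depending only on $\varphi$,
$$
\|\varphi_r*(f\circ\psi^{-1})\|_{L^\infty}\le c_\varphi(1+V)\|f\|_X,\qquad f\in X,\quad 0<r\le1.
$$
\end{proposition}

\begin{proof}
Fix $x$ and set $g(y)=\varphi_r(x-\psi(y))$. Since $\psi$ preserves the measure,
$$
\varphi_r*(f\circ\psi^{-1})(x)=\int fg,\qquad\int g=0,\qquad\|g\|_{L^1}=\|\varphi\|_{L^1},
$$
and $g$ vanishes outside the set $D=\psi^{-1}(B(x,r/2))$, whose area is at most $1$. Pick $y_0\in D$, and define $s\in(0,1/e)$ by
$$
\lambda(s)=\lambda(r)+V+2.
$$
As $m_s$ is self-adjoint and $g$ has mean zero,
\begin{equation}\label{eq:key}
\int fg=\int_D\big(m_sf-m_sf(y_0)\big)\,g+\int f\,(g-m_sg)=:I+II.
\end{equation}

For $y\in D\setminus\{y_0\}$ we have $|\psi(y)-\psi(y_0)|\le r$. By \eqref{eq:dist},
$$
\lambda(|y-y_0|)\ge\lambda(r)-V=\lambda(s)-(2V+2),
$$
and Lemma \ref{lem:avg} gives $|I|\le2(5+2V)\|\varphi\|_{L^1}\|f\|_X$.

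For $0<|h|\le s$ and any $y$, \eqref{eq:dist} gives $\ell(|\psi(y+h)-\psi(y)|)\ge e^2\ell(r)\ge3\ell(r)$, so that $|\psi(y+h)-\psi(y)|\le r^3$. The Lipschitz constant of $\varphi_r$ is $r^{-3}\|\nabla\varphi\|_{L^\infty}$. Hence $g(\cdot+h)-g$ is bounded by $\|\nabla\varphi\|_{L^\infty}$. It vanishes outside $D\cup(D-h)$, so its $L^2$ norm is at most $\sqrt2\,\|\nabla\varphi\|_{L^\infty}$. Averaging over $h$ gives the same bound for $\|g-m_sg\|_{L^2}$. Therefore $|II|\le\sqrt2\,\|\nabla\varphi\|_{L^\infty}\|f\|_{L^2}$.
\end{proof}

\subsection{Regularity of the Euler velocity}

\begin{proposition}\label{prop:split}
Let $u$ be a smooth solution of $(E)$ with $\omega_0\in L^p$ for some $p\in[1,2)$, and let $M\ge1+\|\omega_0\|_X$. There is $C_0=C_0(M)$ such that, for all $t\ge0$ and $\delta>0$, one can write $u(t)=v+w$ with
$$
\|\nabla v\|_{L^\infty}\le C_0e^{C_0t}\,\ell(\delta),\qquad\|w\|_{L^\infty}\le C_0e^{C_0t}\,\delta.
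$$
\end{proposition}

\begin{proof}
Fix a radial probability density $\rho\in C_c^\infty(B(0,\frac12))$ and put $k(x)=x^\perp\rho(x)$. Both $k$, which is odd, and $\nabla k$ have mean zero. Writing $\rho$ also for its radial profile, the substitution $\sigma=|x|/r$ gives
$$
\int_0^\infty k_r(x)\,dr=\frac{x^\perp}{|x|^2}\int_0^\infty\sigma\rho(\sigma)\,d\sigma=K(x),
$$
and likewise $\int_0^\infty|k_r|\,dr=|K|$. Since $\omega(t)\in L^p\cap L^\infty$, Fubini's theorem turns the Biot--Savart law into
$$
u(t)=\int_0^\infty k_r*\omega(t)\,dr.
$$
Define
$$
A(t):=\|\nabla k\|_{L^2}\|\omega_0\|_{L^2}+\sup_{0<r\le1}\Big(\|k_r*\omega(t)\|_{L^\infty}+\|(\nabla k)_r*\omega(t)\|_{L^\infty}\Big).
$$
This function is finite and continuous, because $\omega$ is continuous in time with values in $L^\infty$.

For $\delta\le1$, let $w$ and $v$ be the parts $r<\delta$ and $r>\delta$ of the integral giving $u(t)$. We have $\nabla(k_r*\omega)=r^{-1}(\nabla k)_r*\omega$. For $r\ge1$ we bound this by $r^{-2}\|\nabla k\|_{L^2}\|\omega_0\|_{L^2}$, using the Cauchy--Schwarz inequality and the conservation of $\|\omega\|_{L^2}$. For $r\le 1$ we use the supremum in $A(t)$. Integrating in $r$, we get
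\begin{equation}\label{eq:split}
\|\nabla v\|_{L^\infty}\le A(t)\,\ell(\delta),\qquad\|w\|_{L^\infty}\le A(t)\,\delta.
\end{equation}
For $\delta>1$, the splitting at $r=1$ satisfies \eqref{eq:split} as well.

It remains to bound $A$. Taking $\delta=|x-y|$ in \eqref{eq:split} gives
$$
|u(t,x)-u(t,y)|\le3A(t)\,|x-y|\,\ell(|x-y|).
$$
Let $\psi_t$ be the flow of $u$, which preserves the measure. Apply \eqref{eq:ode} to $z(\tau)=|\psi_\tau(x)-\psi_\tau(y)|$, forward and backward in time. This shows that $\psi_t$ satisfies \eqref{eq:dist} with $V=3\int_0^tA$. By \eqref{eq:vort}, $\omega(t)=\omega_0\circ\psi_t^{-1}$. Proposition \ref{prop:test}, applied to the components of $k$ and $\nabla k$, now yields
$$
A(t)\le C_0\Big(1+\int_0^tA(\tau)\,d\tau\Big),
$$
where $C_0$ is a universal multiple of $M$. By Gronwall's lemma, $A(t)\le C_0e^{C_0t}$.
\end{proof}

\section{The inviscid limit, proof of Theorem \ref{thm:main}}\label{sec:limit}

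Existence, uniqueness and the rate of convergence all follow from one comparison with smooth solutions.

\begin{proposition}\label{prop:stab}
Let $u$, $M$ and $C_0$ be as in Proposition \ref{prop:split}, and set
$$
C:=\max(4M^2,3MC_0),\qquad\beta(t):=\exp(1-e^{Ct}).
$$
Let $\varepsilon\ge0$, and let $\tilde u\in L^\infty([0,T],H^1)$ be a weak solution of $(NS_\varepsilon)$, with any initial datum, such that $\|\nabla\tilde u\|_{L^\infty([0,T],L^2)}\le M$. Then
\begin{equation}\label{eq:stab}
\|\tilde u(t)-u(t)\|_{L^2}\le\big(\|\tilde u(0)-u(0)\|_{L^2}^2+Ct\varepsilon\big)^{\beta(t)/2}
\end{equation}
for every $t\in[0,T]$ at which the right-hand side is less than $1/e$.
\end{proposition}

\begin{proof}
The difference $U=\tilde u-u$ is divergence free and solves
$$
\partial_tU+\tilde u\cdot\nabla U+U\cdot\nabla u+\nabla\pi=\varepsilon\Delta\tilde u.
$$
We have $U\in L^\infty H^1$ and, since $H^1\subset L^4$, also $\partial_tU\in L^\infty H^{-1}$. So $\|U\|_{L^2}^2$ is absolutely continuous and the equation may be tested against $U$ \cite[Ch.~III, Lemma 1.2]{T}. Split $u(\tau)=v+w$ by Proposition \ref{prop:split}, integrate the term containing $w$ by parts, and use $\|\nabla U\|_{L^2}\le2M$. For almost every $\tau$ and all $\delta>0$, we obtain
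\begin{align}
\frac12\frac{d}{d\tau}\|U\|_{L^2}^2
&=-\int(U\cdot\nabla v)\cdot U+\int(U\cdot\nabla U)\cdot w-\varepsilon\int\nabla\tilde u:\nabla U\nonumber\\
&\le C_0e^{C_0\tau}\Big(\ell(\delta)\|U\|_{L^2}^2+2M\delta\|U\|_{L^2}\Big)+2M^2\varepsilon.\label{eq:energy}
\end{align}

Fix $t$ as in the statement and $\eta>0$, and put
$$
z(\tau):=\big(\|U(\tau)\|_{L^2}^2+C\varepsilon(t-\tau)+\eta\big)^{1/2},\qquad0\le\tau\le t.
$$
Choose $\delta=z(\tau)$ in \eqref{eq:energy}. Since $C\ge4M^2$, the viscous term is absorbed. Since $M\ge1$ and $\ell\ge1$, we are left with
$$
z'\le3MC_0e^{C_0\tau}\,z\,\ell(z).
$$
Bernoulli's inequality gives $3M(e^{C_0t}-1)\le e^{Ct}-1$. Hence, by \eqref{eq:ode},
$$
\ell(z(t))\ge\beta(t)\,\ell(z(0))\ge\beta(t)\ln\frac1{z(0)}.
$$
By assumption, the last quantity exceeds $1$ when $\eta$ is small. Then $\ell(z(t))=\ln(1/z(t))$, and so $z(t)\le z(0)^{\beta(t)}$. Letting $\eta\to0$ proves \eqref{eq:stab}.
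\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:X}\,b), $M:=1+\|\omega_0\|_X$ is finite and $u_0\in H^1$. Let $u_n$ be the smooth solution of $(E)$ with datum $\rho_{1/n}*u_0$. Its initial vorticity is in $L^p$, and by Remark \ref{rem:X}\,a) Proposition \ref{prop:stab} applies to every $u_n$ with this same $M$.

First take $\varepsilon=0$ and $\tilde u=u_m$. By \eqref{eq:stab}, $(u_n)$ is a Cauchy sequence in $C([0,T],L^2)$ for every $T$. Its limit $u$ solves $(E)$ with datum $u_0$ and satisfies $\|\nabla u(t)\|_{L^2}\le M$. If $\tilde u\in L^\infty([0,T],H^1)$ is any solution of $(E)$ with datum $u_0$, then \eqref{eq:stab}, with a larger $M$ if necessary, shows that $u_n\to\tilde u$. Thus $\tilde u=u$.

Now define $\varepsilon_0$ by $(CT\varepsilon_0)^{\beta(T)/2}=\frac13$. Since $\beta$ is decreasing, we have $(Ct\varepsilon)^{\beta(t)/2}\le\frac13<\frac1e$ for $t\le T$ and $\varepsilon\le\varepsilon_0$. For large $n$ we may therefore apply \eqref{eq:stab} with $\tilde u=u^\varepsilon$:
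$$
\|u^\varepsilon(t)-u_n(t)\|_{L^2}\le\big(\|u_0-\rho_{1/n}*u_0\|_{L^2}^2+Ct\varepsilon\big)^{\beta(t)/2}.
$$
Letting $n\to\infty$ gives $\|u^\varepsilon(t)-u(t)\|_{L^2}\le(Ct\varepsilon)^{\frac12\exp(1-e^{Ct})}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEK} F. Bernicot, T. Elgindi and S. Keraani, \emph{On the inviscid limit of the 2D Navier--Stokes equations with vorticity belonging to BMO-type spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 597--619. Numbering refers to the preprint \emph{On the inviscid limit of the 2D Euler equations with vorticity along the $(L^\alpha mo)_\alpha$ scale}, arXiv:1401.1382.

\bibitem{BH} F. Bernicot and T. Hmidi, \emph{On the global well-posedness for Euler equations with unbounded vorticity}, arXiv:1303.6151.

\bibitem{BK} F. Bernicot and S. Keraani, \emph{On the global well-posedness of the 2D Euler equations for a large class of Yudovich type data}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 559--576; arXiv:1204.6006.

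\bibitem{Ch} J.-Y. Chemin, \emph{A remark on the inviscid limit for two-dimensional incompressible fluids}, Comm. Partial Differential Equations \textbf{21} (1996), 1771--1779.

\bibitem{CMZ} Q. Chen, C. Miao and X. Zheng, \emph{The two-dimensional Euler equation in Yudovich and bmo-type spaces}, arXiv:1311.0934.

\bibitem{CK} E. Cozzi and J. P. Kelliher, \emph{Vanishing viscosity in the plane for vorticity in borderline spaces of Besov type}, J. Differential Equations \textbf{235} (2007), 647--657.

\bibitem{DIS} L. De Rosa, M. Inversi and G. Stefani, \emph{Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces}, arXiv:2204.12779.

\bibitem{G} L. Grafakos, \emph{Modern Fourier Analysis}, Graduate Texts in Mathematics 250, Springer.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

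\bibitem{MR} P. B. Mucha and W. M. Rusin, \emph{Zygmund spaces, inviscid limit and uniqueness of Euler flows}, Comm. Math. Phys. \textbf{280} (2008), 831--841.

\bibitem{R} Z. Radke, \emph{The inviscid limit in uniformly local Yudovich spaces}, arXiv:2610.13898.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{V} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. \textbf{145} (1998), 197--214.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
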